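\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The Duistermaat--Heckman measure in complexity two]
{The Duistermaat--Heckman measure in complexity two: density and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karshon and Lin constructed Hamiltonian six manifolds whose Duistermaat--Heckman functions are not log-concave. We show that every non-negative continuous function on a Delzant polytope of any dimension is a uniform limit of Duistermaat--Heckman functions of closed simply connected Hamiltonian manifolds of complexity two.

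In the opposite direction, we prove that if a torus action of complexity two has no four dimensional fixed component with $b^+>1$, then the square root of its Duistermaat--Heckman function is concave, and the manifold satisfies the Hodge index theorem. In particular, every closed Hamiltonian six manifold with isolated fixed points has the Hard Lefschetz property, which answers a question of Karshon in this dimension. We also prove log-concavity in all dimensions for circle actions with isolated fixed points and an index-increasing moment map.
\end{abstract}

\maketitle

\section{Introduction}

Let a $k$ dimensional torus $T$ act effectively on a closed connected $2n$ dimensional symplectic manifold $(M,\omega)$, with moment map $\Phi:M\to\ft^*$. The image under $\Phi$ of the measure $\omega^n/n!$ is the \textbf{Duistermaat--Heckman measure} \cite{DH82}. It is supported on the convex polytope $\Phi(M)$, and its density $f$ is the \textbf{Duistermaat--Heckman function}. The number $n-k$ is the \textbf{complexity} of the action.

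Ginzburg and Knutson conjectured that $\ln f$ is always concave. This holds for holomorphic actions on K\"ahler manifolds, by work of Okounkov \cite{Ok96} and Graham \cite{Gr96}. It also holds in complexity one, by work of Karshon \cite{Ka99} and of Cho and Kim \cite{CK12}. Using an idea of McDuff \cite{Mc88}, Karshon \cite{Ka96} found a counterexample in complexity two. Lin \cite{Li08} then traced the failure to the invariant $b^+$ of the four dimensional reduced spaces. He built a counterexample from every closed symplectic four manifold with $b^+>1$, and proved the conjecture in complexity two when all regular reduced spaces have $b^+=1$. For circle actions on six manifolds he showed that the latter condition can be read off from the fixed point set. Further positive cases were found by Lin and Pelayo \cite{LP15}, for complexity two actions with a commuting symplectic $T^2$ action having symplectic orbits, and by Cho \cite{Ch14}, for semi-free circle actions with isolated fixed points.

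In this article we sharpen both halves of Lin's theorem. First, we determine how badly the conjecture can fail. In the examples of \cite{Ka96,Li08} the function $f$ is a single quadratic polynomial in one variable. We prove that, for every $k$, \emph{every non-negative continuous function on a Delzant polytope $\Delta\subset\R^k$ is a uniform limit of Duistermaat--Heckman functions of complexity two with moment polytope $\Delta$} (Theorem \ref{density}). The manifolds may be taken simply connected (Theorem \ref{simply}). Consequently every compactly supported probability measure is a weak limit of normalized Duistermaat--Heckman measures, and no weakened form of log-concavity that survives weak limits can hold in general. Complexity two is the least complexity in which this can happen.

Second, we extend Lin's fixed point criterion from circles to all tori and strengthen its conclusion. Suppose that the complexity is two and that no component of $M^T$ is a four manifold with $b^+>1$. Then \emph{$f^{1/2}$ is concave}. More generally, the Duistermaat--Heckman function of any subtorus of complexity $d$ has a concave $d$-th root (Theorem \ref{concave}). This covers all complexity two actions with isolated fixed points. Under the same hypothesis we prove that \emph{$M$ satisfies the Hodge index theorem} (Theorem \ref{hodge}).

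The last result bears on a question of Karshon \cite[Problem 4.2]{BIRS}: does a closed Hamiltonian manifold with isolated fixed points have the Hard Lefschetz property? This was known for semi-free actions \cite{Ch14}, for moment maps that are constant on the fixed points of each index \cite{CKself}, and for six dimensional GKM manifolds with an index-increasing graph \cite{CK18}; see \cite{Ch26} for a recent account of related questions. We obtain a positive answer for all circle actions in dimension six and for all $T^2$ actions in dimension eight (Corollary \ref{HL}).

Third, we consider circle actions with isolated fixed points in arbitrary dimension. We show that $f^{1/(n-1)}$ is concave whenever the Morse index of the fixed points does not decrease as the moment map increases (Theorem \ref{ordered}). We have not been able to remove this hypothesis. For circle actions with isolated fixed points in dimension eight and higher, we leave both the log-concavity conjecture and Karshon's question undecided in general.

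The idea behind the density theorem is that a smooth function on $\Delta$ is the difference of a convex quadratic form and a convex function. As in Karshon's example, the quadratic form comes from a torus bundle whose Chern classes span a positive subspace of $H^2$. The convex function comes from a toric degeneration. The two are joined along a collar, at an arbitrarily small cost in volume. For the Hodge index theorem, we apply Lin's argument to the variation of the moment level and of the symplectic form at the same time, and then analyze the case of equality in Pr\'ekopa's inequality.

Section \ref{prelim} collects the results that we quote. Section \ref{main} proves the density theorem, and Section \ref{sc} gives its simply connected version. Section \ref{two} proves the concavity theorem in complexity two, and Section \ref{lef} deduces the Hodge index theorem. Section \ref{iso} treats isolated fixed points in higher dimensions.

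\section{Preliminaries}\label{prelim}

We identify $T$ with $\R^k/\Z^k$ and $\ft^*$ with $\R^k$, which carries the usual Lebesgue measure. Moment maps satisfy $d\langle\Phi,\xi\rangle=-\iota_\xi\omega$. Cohomology has real coefficients unless we say otherwise. By a \emph{Hamiltonian $T$-manifold} we mean a closed connected symplectic manifold with an effective Hamiltonian $T$ action. Every local extremum of a component of its moment map is global, and the level sets of such a component are connected \cite{At82}.

\subsection{The intersection form}

Let $N$ be a closed connected symplectic four dimensional orbifold and let $Q$ be the intersection form on $H^2(N)$. If $\sigma$ denotes the signature, then $2b^+=b_2+\sigma$.

\begin{lemma}\label{cone}
Suppose that $b^+(N)=1$. If $x(t)=x_0+tv$ satisfies $Q(x,x)>0$ on an interval, then $Q(x,x)^{1/2}$ is concave on that interval.
\end{lemma}

\begin{proof}
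The second derivative is $\bigl(Q(x,x)Q(v,v)-Q(x,v)^2\bigr)Q(x,x)^{-3/2}$. It is non-positive because $Q$ is negative definite on $x^\perp$.
\end{proof}

\subsection{Equivariant classes of degree two}

Classes in $H^2_T(M)$ are represented by pairs $(\alpha,\Psi)$, where $\alpha$ is a closed invariant two form and $\Psi:M\to\ft^*$ is an invariant map with $d\langle\Psi,\xi\rangle=-\iota_\xi\alpha$. The restriction of this class to a fixed component $F$ is the pair $([\alpha|_F],\Psi(F))$.

\begin{theorem}[\cite{Ki84}]\label{kirwan}
Let $M$ be a Hamiltonian $T$-manifold.
\begin{itemize}
\item[a)] The map $H^*_T(M)\to H^*(M)$ is surjective, and $H^*_T(M)\to H^*_T(M^T)$ is injective.
\item[b)] Let $T$ be a circle with moment map $H$, and let $F$ be a fixed component. If an equivariant class vanishes on all fixed components below the level $H(F)$, then its restriction to $F$ is a multiple of the equivariant Euler class of the negative normal bundle of $F$.
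\end{itemize}
\end{theorem}

\subsection{The Duistermaat--Heckman function}

Let $Z$ be a component of the fixed set of the circle generated by $\xi\in\Z^k$, and suppose that the generic stabilizer on $Z$ is one dimensional. Then $\langle\Phi,\xi\rangle$ takes a constant value $c$ on $Z$. We call the hyperplane $\langle u,\xi\rangle=c$ a \emph{wall}. There are finitely many walls, and they contain all singular values of $\Phi$. A point of a wall is \emph{generic} if it lies on no other wall.

\begin{theorem}[\cite{DH82}]\label{DH}
For a regular value $u\in\Phi(M)$, let $M_u=\Phi^{-1}(u)/T$ be the reduced orbifold and $\omega_u$ its symplectic form. Then
\[
f(u)=\int_{M_u}\frac{\omega_u^{n-k}}{(n-k)!},
\]
and $[\omega_u]$ is the image of the class of $(\omega,\Phi-u)$ under the map $H^2_T(M)\to H^2_T(\Phi^{-1}(u))=H^2(M_u)$.
\end{theorem}

\begin{proposition}[\cite{GLS96,Gr96}]\label{kink}
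Let $u$ be a generic point of a wall, lying in the interior of $\Phi(M)$. Then $f$ is continuous at $u$. If $v$ is transverse to the wall and $h(t)=f(u+tv)$, then $h'_+(0)\le h'_-(0)$.
\end{proposition}

The function $f$ is also positive at such a point. Indeed, if a component $Z$ as above meets $\Phi^{-1}(u)$, then its normal weights have both signs. By the local normal form, $\Phi^{-1}(u)$ then contains points at which $\Phi$ is a submersion.

The next statement is the localization formula for $\int_M e^{-xH}\omega^n/n!$ after inverting the Laplace transform; see \cite{DH82} and \cite[Chapter 3]{GLS96}.

\begin{theorem}\label{loc}
Let $M$ be a Hamiltonian $S^1$-manifold with moment map $H$. For a regular value $c$,
\[
\int_{\{H\le c\}}\frac{\omega^n}{n!}=\sum_{H(F)<c}J_F\bigl(c-H(F)\bigr),
\]
where $F$ runs over the fixed components. If $F$ has dimension $2m$ and codimension $2r$, then
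\[
J_F(\tau)=\sum_{j=0}^m\frac{\tau^{r+j}}{(r+j)!}\int_F\gamma_j\,\frac{\omega^{m-j}}{(m-j)!}.
\]
The classes $\gamma_j\in H^{2j}(F)$ depend only on the equivariant complex normal bundle of $F$, and $\gamma_0=1/e_F$, where $e_F$ is the product of the normal weights.
\end{theorem}

\subsection{The wall crossing formulas}

Let $u$ be a generic point of a wall with normal vector $\xi$. Let $Z_i$ be the components of the fixed set of $\xi$ that meet $\Phi^{-1}(u)$, and put $Z_i'=(Z_i\cap\Phi^{-1}(u))/T$. Let $p_i$ and $q_i$ be the numbers of positive and negative weights of $\xi$ normal to $Z_i$. Then $Z_i'$ is a connected symplectic orbifold with
\begin{equation}\label{dimZ}
\tfrac12\dim Z_i'=n-k+1-p_i-q_i .
\end{equation}
We write $P$ for the Poincar\'e polynomial.

\begin{theorem}[\cite{Me00}]\label{metzler}
Let $M_+$ and $M_-$ be the reduced spaces at regular values near $u$ on the positive and negative sides of the wall; one of them may be empty. Then
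\begin{align*}
\sigma(M_+)-\sigma(M_-)&=\sum_{p_i+q_i\text{ odd}}(-1)^{q_i}\sigma(Z_i'),\\
P(M_+)-P(M_-)&=\sum_iP(Z_i')\,\frac{t^{2q_i}-t^{2p_i}}{1-t^2}.
\end{align*}
\end{theorem}

\subsection{Marginals of concave functions}

\begin{theorem}[\cite{Pr73,Bo75,BL76}]\label{prekopa}
Let $h\ge0$ be a function on $\R^a\times\R^j$ whose marginal $\bar h(x)=\int h(x,y)\,dy$ is finite. If $h$ is log-concave, so is $\bar h$. If $h$ has convex support on which $h^{1/d}$ is concave, where $d>0$, then $\bar h^{1/(d+j)}$ is concave on its support.
\end{theorem}

\section{Main construction}\label{main}

A $k$ dimensional polyhedron in $\R^k$ with at least one vertex is \emph{Delzant} if the primitive normals of the facets through each vertex form a basis of $\Z^k$.

\begin{theorem}\label{density}
Let $\Delta\subset\R^k$ be a Delzant polytope, let $g:\Delta\to[0,\infty)$ be continuous, and let $\delta>0$. Then there is a Hamiltonian $T^k$-manifold of dimension $2k+4$, with moment polytope $\Delta$, whose Duistermaat--Heckman function $f$ satisfies $|f-g|<\delta$ on $\Delta$.
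\end{theorem}

We first approximate convex functions by ones that define smooth toric manifolds. Toric spaces attached to convex piecewise affine functions are familiar from Donaldson's toric test configurations \cite{Do02}.

\begin{lemma}\label{epi}
Every continuous convex function on $\Delta$ is a uniform limit of convex piecewise affine functions $\varphi$ for which
\[
\Pi=\{(u,s)\in\Delta\times\R : s\ge\varphi(u)\}
\]
is a Delzant polyhedron in $\R^{k+1}$.
\end{lemma}

\begin{proof}
Approximate the function by a maximum of finitely many affine functions with rational slopes. Since $\Delta$ is simple, a generic small change of their constant terms makes $\Pi$ simple. The inward normal fan of $\Pi$ is then simplicial, and its support is the upper half space. Its cones in the boundary hyperplane form the normal fan of $\Delta$, so they are smooth.

A simplicial fan can be made smooth by finitely many star subdivisions at primitive vectors $v$, none of which lies in a smooth cone of the fan being subdivided \cite[\S11.1]{CLS}. In our case each such $v$ has positive last coordinate. The star subdivision at $v$ is the normal fan of
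\[
\Pi\cap\{\langle v,\cdot\rangle\ge\textstyle\min_\Pi\langle v,\cdot\rangle+\eta\}
\]
for small $\eta>0$. This polyhedron is again the epigraph of a convex function on $\Delta$, and that function differs from the previous one by at most $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
After a small uniform change we may assume that $g$ is smooth and positive. Choose an even integer $C>0$ such that $C|u|^2-g(u)$ is convex on $\Delta$. By Lemma \ref{epi} there is a function $\varphi$ with Delzant epigraph $\Pi$ such that $C|u|^2-\varphi(u)$ is positive and as close to $g$ as we wish. It therefore suffices to construct, for each $\epsilon>0$, a manifold with
\begin{equation}\label{target}
f(u)=\epsilon+C|u|^2-\varphi(u).
\end{equation}
Let $(X,\omega_X)$ be the toric manifold with moment map $\mu:X\to\Delta$. Over the interior of $\Delta$ we use action-angle coordinates, in which $\omega_X=\sum d\mu_j\wedge dt_j$. Give $\R^2/\Z^2$ the coordinates $\theta_1,\theta_2$ and the form $d\theta_1\wedge d\theta_2$.

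\emph{Step 1: a bundle over a punctured surface.} Let $\Sigma$ be a closed surface of genus $k$ with an area form $\sigma_\Sigma$ of total area one. Let $D$ be a small disc about a point $p$. On $D$ choose polar coordinates $\rho\in[0,\rho_0)$ and $\vartheta\in\R/\Z$ with $\sigma_\Sigma=d\rho\wedge d\vartheta$. Using multiples of a symplectic basis of $H^1(\Sigma;\Z)$, choose smooth maps $a,b:\Sigma\to T$ that vanish on $D$ and satisfy
\[
\int_\Sigma da_i\wedge db_j=-C\delta_{ij}.
\]
On $\Sigma^\circ=\Sigma\setminus\{p\}$ there are one forms $\lambda_{ij}$ with $d\lambda_{ij}=da_i\wedge db_j$. They are closed on $D\setminus\{p\}$, and by Stokes' theorem their periods around $p$ are $C\delta_{ij}$. After adding exact forms and shrinking $D$, we may assume that
\[
\lambda_{ij}=C\delta_{ij}\,d\vartheta\quad\text{on }D\setminus\{p\}.
\]
For $u\in\R^k$ write $\lambda_u=\sum u_iu_j\lambda_{ij}$, $da_u=\sum u_j\,da_j$ and $db_u=\sum u_j\,db_j$.

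Let $\Z^2$ act on $\Sigma^\circ\times\R^2\times X$ by
\[
m\cdot(x,\theta,y)=\bigl(x,\ \theta+m,\ (-m_1a(x)-m_2b(x))\cdot y\bigr),
\]
and let $M^\circ$ be the quotient. It is an $X$ bundle over $\Sigma^\circ\times\R^2/\Z^2$, and $T$ acts on its fibres. Consider the closed two form
\begin{equation}\label{Omega}
\Omega=\omega_X+d\bigl(\theta_1\,da_\mu+\theta_2\,db_\mu+\lambda_\mu\bigr)+d\theta_1\wedge d\theta_2+\epsilon\sigma_\Sigma .
\end{equation}
The $\ft$-valued form $dt+\theta_1\,da+\theta_2\,db$ is $\Z^2$ invariant, so $\Omega$ descends to $M^\circ$. It is $T$ invariant and has moment map $\mu$.

Over the interior of $\Delta$ we can write $\Omega=\sum d\mu_j\wedge(dt_j+\beta_j)+\varpi_\mu$. Here the $\beta_j$ are one forms on $\Sigma^\circ\times\R^2$ depending on $\mu$, and
\[
\varpi_u=d\theta_1\wedge da_u+d\theta_2\wedge db_u+d\lambda_u+d\theta_1\wedge d\theta_2+\epsilon\sigma_\Sigma .
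\]
By the choice of the $\lambda_{ij}$,
\[
\tfrac12\varpi_u^2=d\theta_1\wedge d\theta_2\wedge\bigl(\epsilon\sigma_\Sigma+d\lambda_u-da_u\wedge db_u\bigr)=\epsilon\,d\theta_1\wedge d\theta_2\wedge\sigma_\Sigma .
\]
A term of top degree in a power of $\Omega$ must contain every $d\mu_j\wedge dt_j$. Hence
\begin{equation}\label{volume}
\frac{\Omega^{k+2}}{(k+2)!}=\epsilon\,\frac{\omega_X^k}{k!}\wedge d\theta_1\wedge d\theta_2\wedge\sigma_\Sigma
\end{equation}
on a dense set, and so everywhere. Thus $\Omega$ is symplectic, and $M^\circ$ contributes the constant $\epsilon$ to the Duistermaat--Heckman function.

\emph{Step 2: filling in the puncture.} Over $D\setminus\{p\}$ the maps $a,b$ vanish, so the bundle is a product. There
\begin{equation}\label{collar}
\Omega=\omega_X+ds\wedge d\vartheta+d\theta_1\wedge d\theta_2,\qquad s=C|\mu|^2+\epsilon\rho .
\end{equation}
Let $Y$ be the non-compact toric manifold of $\Pi$, with moment map $(u,s)$. It is obtained from $X\times\R\times\R/\Z$, with the form $\omega_X+ds\wedge d\vartheta$, by symplectic cutting \cite{Le95} along the non-vertical facets of $\Pi$. The cutting does not change the open set $\{s>\varphi(u)\}$. Put
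\[
W=\{s<C|u|^2+\epsilon\rho_0\}\subset Y\times\R^2/\Z^2 .
\]
Since $C|u|^2>\varphi(u)$, formula \eqref{collar} identifies the part of $M^\circ$ over $D\setminus\{p\}$ with the subset $\{s>C|u|^2\}$ of $W$. This identification is a $T$ equivariant symplectomorphism carrying $\mu$ to $u$.

Let $M$ be the result of gluing $M^\circ$ to $W$ in this way. It is the union of two compact connected manifolds along their common boundary $\{\rho=\rho_0/2\}$. So $M$ is a Hamiltonian $T$-manifold of dimension $2k+4$ with moment polytope $\Delta$. The complement of $M^\circ$ in $M$ is the part of $Y\times\R^2/\Z^2$ lying over $\{\varphi(u)\le s\le C|u|^2\}$. The Duistermaat--Heckman measure of $Y$ is Lebesgue measure on $\Pi$, so this part contributes $C|u|^2-\varphi(u)$. This proves \eqref{target}.
\end{proof}

\begin{remark}\label{fixedset}
The fixed set of $M$ consists of a copy of $\Sigma\times\R^2/\Z^2$ over each vertex of $\Delta$, and a two-torus for each vertex of $\Pi$ that is not on a vertical edge. In contrast with \cite[Theorem 3.1]{Li08}, we choose the four manifold ourselves. We do not claim that Theorem \ref{density} holds for a prescribed four manifold with $b^+>1$.
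\end{remark}

\section{Simply connected examples}\label{sc}

A Kummer type quotient removes the fundamental group from the examples above.

\begin{theorem}\label{simply}
The manifold in Theorem \ref{density} can be chosen simply connected.
\end{theorem}

\begin{proof}
Keep $C$, $\varphi$ and $W$ as before. Let $\iota$ be the hyperelliptic involution of $\Sigma$. It acts by $-1$ on $H^1(\Sigma)$, it has $2k+2$ fixed points, and $\Sigma/\iota$ is a sphere. Take $\sigma_\Sigma$ to be $\iota$ invariant and of total area two, and take $D$ disjoint from $\iota D$.

Choose $a^0,b^0:\Sigma\to T$ that vanish on $D\cup\iota D$ and near the fixed points of $\iota$, with $\int da^0_i\wedge db^0_j=-(C/2)\delta_{ij}$. Put $a=a^0-a^0\circ\iota$ and $b=b^0-b^0\circ\iota$. Then $a$ and $b$ are odd under $\iota$. The forms $da_i\wedge db_j$ are invariant, vanish near the fixed points, and have integral $-2C\delta_{ij}$. They descend to forms on $\Sigma/\iota$ with integral $-C\delta_{ij}$. On the sphere minus the image of $p$, choose primitives that equal $C\delta_{ij}\,d\vartheta$ near the puncture and vanish near the branch points. Let $\lambda_{ij}$ be their pull-backs to $\Sigma\setminus\{p,\iota p\}$.

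Now carry out Step 1 of the previous proof over this twice punctured surface. The map
\[
\tau(x,\theta,y)=(\iota x,-\theta,y)
\]
descends to $M^\circ$ because $a$ and $b$ are odd. It preserves \eqref{Omega} and commutes with $T$. Fill in $p$ with a copy of $W$ as in Step 2, and fill in $\iota p$ with a second copy, using the gluing map composed with $\tau$. We obtain a Hamiltonian $T$-manifold $\widetilde M$ with an involution $\tau$. Its Duistermaat--Heckman function is twice the right side of \eqref{target}.

The fixed set of $\tau$ consists of $4(2k+2)$ copies of $X$. The maps $a,b$ and the forms $\lambda_{ij}$ vanish near the fixed points of $\iota$. Hence each copy of $X$ has a neighbourhood $B\times X$ with a product form, where $B\subset\C^2$ is a standard ball, $\tau$ acts by $-1$ on $B$, and $T$ acts only on $X$. In $B/\{\pm1\}$, remove a small concentric ball and collapse the Hopf circles of the resulting boundary. This symplectic cut replaces the singular point by a smooth sphere of self-intersection $-2$. Doing this for all the copies turns $\widetilde M/\tau$ into a Hamiltonian $T$-manifold $M$. Its Duistermaat--Heckman function is \eqref{target} minus a constant, and this constant can be made arbitrarily small.

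The fixed component $N$ over a vertex of $\Delta$ is the resolution of $(\Sigma\times\R^2/\Z^2)/(\iota,-1)$. The orbifold fundamental group of this quotient acts on $\widetilde\Sigma\times\R^2$, where $\widetilde\Sigma$ is the universal cover. Since $\Sigma/\iota$ is a sphere, its orbifold fundamental group is generated by rotations $r$ of order two. The larger group is therefore generated by the maps $(x,\theta)\mapsto(rx,m-\theta)$ with $m\in\Z^2$, all of which have fixed points. By Armstrong's theorem \cite{Ar68} the quotient is simply connected, and by van Kampen's theorem so is $N$.

Finally, $N$ is the minimum of a generic component of the moment map. That component is a Morse--Bott function whose other critical manifolds have index at least two. So $\pi_1(N)\to\pi_1(M)$ is onto, and $M$ is simply connected.
\end{proof}

\begin{corollary}\label{measures}
Every compactly supported probability measure on $\R^k$ is a weak limit of normalized Duistermaat--Heckman measures of simply connected Hamiltonian $T^k$-manifolds of complexity two.
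\end{corollary}

\begin{proof}
Approximate the measure by continuous densities on a large cube, and apply Theorem \ref{simply}.
\end{proof}

\begin{remark}
Multiplying by two-spheres of area one with trivial action gives the same results in every complexity greater than two. They fail in complexity zero and one, where $f$ is log-concave \cite{CK12}.
\end{remark}

\section{The log-concavity for torus actions of complexity two}\label{two}

\begin{theorem}\label{concave}
Let $M$ be a Hamiltonian $T$-manifold of complexity two, and assume that no component of $M^T$ is a four manifold with $b^+>1$. Then $f^{1/2}$ is concave on the interior of $\Phi(M)$. More generally, if a subtorus of $T$ acts with complexity $d$, then the $d$-th root of its Duistermaat--Heckman function is concave on the interior of its moment polytope.
\end{theorem}

Linear actions on projective space show that the exponent $1/d$ cannot be increased. The first step of the proof extends \cite[Lemma 5.2]{Li08} from circles to tori, by the same use of Metzler's formulas.

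\begin{lemma}\label{bplus}
Let $M$ be a Hamiltonian $T$-manifold of complexity two. Then all regular reduced spaces have the same $b^+$. This number equals $b^+(F)$ for every four dimensional component $F$ of $M^T$, and it equals one if there is no such component.
\end{lemma}

\begin{proof}
Any two regular values in $\Phi(M)$ can be joined by a path in the interior of $\Phi(M)$ that crosses walls only at generic points. At such a crossing $p_i,q_i\ge1$, and $p_i+q_i\le3$ by \eqref{dimZ}. By Theorem \ref{metzler}, a component with $(p_i,q_i)=(1,1)$ changes neither $\sigma$ nor $b_2$. In the cases $(2,1)$ and $(1,2)$ the space $Z_i'$ is a point, and $(\sigma,b_2)$ changes by $(-1,1)$ and $(1,-1)$ respectively. So $b^+$ is constant.

We identify its value by induction on $k$, the case $k=0$ being trivial. Let $Z$ be the preimage of a facet of $\Phi(M)$, and let $2p$ be its codimension. Apply Theorem \ref{metzler} at a generic point of the facet, with $M_-$ empty and $q=0$. If $p=3$ we get $b_2=\sigma=1$, and if $p=2$ we get $b_2=2$ and $\sigma=0$. In both cases $b^+=1$. If $p=1$, then $Z$ is a complexity two manifold for a quotient of $T$ of dimension $k-1$, and the reduced spaces of $M$ and of $Z$ have the same $b^+$.

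If $M^T$ has no four dimensional component, neither has $Z^T$, and so $b^+=1$ in every case. Now let $F$ be a four dimensional component. Its $k$ normal weights span $\ft^*$, because the action is effective, so they form a basis. Choose $\xi$ positive on one of them and zero on the others. The minimum of $\langle\Phi,\xi\rangle$ is then the preimage $Z\supset F$ of a facet with $p=1$. By induction $b^+=b^+(F)$.
\end{proof}

We prove the concavity in a form that allows the symplectic structure to vary. Let $(\alpha,\Psi)$ represent a class in $H^2_T(M)$. Choose an open interval $I\ni0$ on which $\omega_s=\omega+s\alpha$ is symplectic. Let $f(\cdot,s)$ be the Duistermaat--Heckman function of $\omega_s$ for the moment map $\Phi_s=\Phi+s\Psi$.

\begin{proposition}\label{joint}
Under the hypotheses of Theorem \ref{concave}, the set
\[
\mathcal D=\{(u,s): s\in I,\ u\in\operatorname{int}\Phi_s(M)\}
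\]
is convex, and $f^{1/2}$ is a concave function of $(u,s)\in\mathcal D$.
\end{proposition}

\begin{proof}
For generic $\xi$, the minimum of $\langle\Phi_s,\xi\rangle$ is attained on the unique component of $M^T$ whose normal weights are all positive on $\xi$. The weights do not depend on $s$, so neither does this component. Hence $\min\langle\Phi_s,\xi\rangle$ is affine in $s$, for generic $\xi$ and then by continuity for all $\xi$. It follows that $\mathcal D$ is convex.

As $s$ varies, the walls of $\Phi_s$ sweep out finitely many hyperplanes $\langle u,\xi\rangle=c+sc'$. Over each component of their complement in $\mathcal D$, the reduced spaces form a trivial family. By Theorem \ref{DH} the reduced symplectic class is the image of $(\omega+s\alpha,\Phi+s\Psi-u)$, which is affine in $(u,s)$. So $f$ is a polynomial on the component, and $f^{1/2}$ is concave there by Lemmas \ref{bplus} and \ref{cone}.

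Consider a point of $\mathcal D$ that lies on exactly one of the hyperplanes. Let $f_+$ and $f_-$ be the polynomials on the two sides. By Proposition \ref{kink} and the comment following it, they agree on the hyperplane and are positive at the point. The differential of $f_+-f_-$ at the point is thus a multiple of the conormal. The sign of this multiple can be tested in a direction with $s$ constant, where Proposition \ref{kink} applies. We conclude that the derivative of $f^{1/2}$ does not jump upward along any transverse line.

Since adjacent polynomials agree on their common face, $f$ extends continuously to $\mathcal D$. We have shown that $f^{1/2}$ is concave on every segment that crosses the hyperplanes transversally and one at a time. Such segments are dense, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{concave}]
The first assertion is the case $s=0$ of Proposition \ref{joint}. A subtorus of complexity $d$ has codimension $d-2$ in $T$, and its Duistermaat--Heckman function is a marginal of $f$. So the second assertion follows from Theorem \ref{prekopa}.
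\end{proof}

\section{The Hard Lefschetz property}\label{lef}

Recall that $M$ has the Hard Lefschetz property if multiplication by $[\omega]^j$ is an isomorphism $H^{n-j}(M)\to H^{n+j}(M)$ for all $0\le j\le n$.

\begin{theorem}\label{hodge}
Let $M$ be a Hamiltonian $T$-manifold of complexity two and dimension $2n\ge6$. Assume that no component of $M^T$ is a four manifold with $b^+>1$. If $[\alpha]\in H^2(M)$ is non-zero and $\int_M\alpha\wedge\omega^{n-1}=0$, then
\[
\int_M\alpha^2\wedge\omega^{n-2}<0 .
\]
In particular, multiplication by $[\omega]^{n-2}$ is an isomorphism $H^2(M)\to H^{2n-2}(M)$.
\end{theorem}

\begin{proof}
Put $V(s)=\int_M\omega_s^n/n!$. We assume that $V'(0)=0$ and $V''(0)\ge0$, and we prove that $[\alpha]=0$.

By Theorem \ref{kirwan} we may take $\alpha$ invariant, with an equivariant extension $(\alpha,\Psi)$. Choose a primitive $\xi\in\Z^k$ generating a circle with the same fixed set as $T$. Put $H=\langle\Phi,\xi\rangle$, $K=\langle\Psi,\xi\rangle$ and
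\[
G(c,s)=\int_{\{H+sK\le c\}}\frac{\omega_s^n}{n!}.
\]
The functions $G$ and $V-G$ are the integrals of $f(u,s)$ over $\langle u,\xi\rangle\le c$ and over $\langle u,\xi\rangle\ge c$. By Proposition \ref{joint} and Theorem \ref{prekopa}, both are log-concave in $(c,s)$. By Theorem \ref{loc},
\begin{equation}\label{G}
G(c,s)=\sum_{H(F)+sK(F)<c}J_F\bigl(c-H(F)-sK(F),s\bigr),
\end{equation}
where $J_F(\tau,s)$ is formed with $\omega_s$ in place of $\omega$. The classes $\gamma_j$ do not depend on $s$. From now on, all derivatives are evaluated at $s=0$.

\emph{Step 1: the case of equality.} Let $c$ be a regular value in the interior of $H(M)$. Then $G$ is smooth near $(c,0)$ and $G_c>0$. Put $\lambda(c)=-G_s/G_c$. For this fixed $c$, let $v$ be the constant vector field $\lambda(c)\partial_c+\partial_s$.

At $(c,0)$ we have $vG=0$ and $v(V-G)=0$. Log-concavity then gives $v^2G\le0$ and $v^2(V-G)\le0$. The sum of these two numbers is $V''(0)\ge0$. Hence
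\begin{equation}\label{null}
v^2G=0,\qquad V''(0)=0 .
\end{equation}
The Hessian of $\ln G$ is negative semidefinite, and its quadratic form vanishes on $v$. So $v$ lies in its kernel, which gives $G_{cs}+\lambda G_{cc}=0$. On the other hand, differentiating the identity $G_s+\lambda G_c=0$ in $c$ gives $G_{cs}+\lambda G_{cc}+\lambda'G_c=0$. Therefore $\lambda'=0$.

A non-extremal fixed component has codimension at least four. By \eqref{G}, the function $G$ is therefore $C^1$ across the interior critical values, and $G_c$ is positive there. So $\lambda$ is a single constant. Subtract from $\Psi$ a constant vector whose pairing with $\xi$ is $\lambda$. This replaces $G(c,s)$ by $G(c+\lambda s,s)$, so we may assume that $\lambda=0$. Now \eqref{null} shows that $G_s=G_{ss}=0$ at every regular value $c$, including those outside $H(M)$. Comparing \eqref{G} on the two sides of a critical value $c_0$, we obtain the polynomial identities
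\begin{equation}\label{ident}
\sum_{H(F)=c_0}\frac{\partial^i}{\partial s^i}\Big|_{s=0}J_F\bigl(\tau-sK(F),s\bigr)=0,\qquad i=1,2 .
\end{equation}

\emph{Step 2: the extrema.} Let $F$ be the minimum or the maximum of $H$, and let $2r$ be its codimension. It is the only fixed component on its level. For $i=1$, the coefficient of $\tau^{r-1}$ in \eqref{ident} is a non-zero multiple of $K(F)$. So $K(F)=0$.

Write $\dim F=2m$. The normal weights of $T$ span $\ft^*$, so $m\le2$. The coefficients of $\tau^r$ in \eqref{ident} now show that $\int_F\alpha\wedge\omega^{m-1}=0$ if $m\ge1$, and that $\int_F\alpha^2=0$ if $m=2$. In the latter case $b^+(F)=1$. In every case it follows that $[\alpha|_F]=0$. Thus the circle equivariant class $(\alpha,K)$ vanishes on both extrema.

\emph{Step 3: the other fixed components.} Suppose that $(\alpha,K)$ does not vanish on all fixed components. Let $c_0$ be the lowest level containing a component on which it is non-zero. By Step 2 this level is not extremal, so all components on it have $r\ge2$.

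If the class vanishes on a component $F$ at this level, then $F$ contributes nothing to \eqref{ident}. If it does not, then by Theorem \ref{kirwan} the component $F$ has index two, and the restriction is a non-zero scalar multiple of the equivariant Euler class of the negative normal line bundle. In that case $K(F)\ne0$ and $e_F<0$, and the contribution of $F$ to \eqref{ident} for $i=2$ is
\[
\frac{K(F)^2\vol(F)}{e_F}\,\frac{\tau^{r-2}}{(r-2)!}+O(\tau^{r-1}).
\]
All these leading coefficients are negative. The terms of lowest order therefore cannot cancel, which contradicts \eqref{ident}.

So $(\alpha,K)$ vanishes on the whole fixed set, and $[\alpha]=0$ by Theorem \ref{kirwan}. This proves the inequality. It shows that the form $\int_M\alpha\wedge\beta\wedge\omega^{n-2}$ on $H^2(M)$ is non-degenerate, and the last assertion follows by Poincar\'e duality.
\end{proof}

\begin{corollary}\label{HL}
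A closed connected symplectic manifold has the Hard Lefschetz property in each of the following cases:
\begin{itemize}
\item[a)] it has dimension six and carries a Hamiltonian circle action with isolated fixed points;
\item[b)] it has dimension eight and carries an effective Hamiltonian action, with isolated fixed points, of a torus of dimension at least two.
\end{itemize}
In particular, this holds for all Hamiltonian GKM manifolds of dimension six or eight.
\end{corollary}

\begin{proof}
After dividing by the kernel of the action in case a), or passing to a generic two dimensional subtorus in case b), we have an effective action of complexity two with isolated fixed points. The odd cohomology vanishes by Morse theory. The only Lefschetz map that is not automatically an isomorphism is the one on $H^2$, and Theorem \ref{hodge} applies to it.
\end{proof}

\section{Isolated fixed points in higher dimensions}\label{iso}

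In complexity greater than two the reduced spaces no longer have an invariant $b^+$ to work with. We use instead the fact that $f$ is a spline, and count sign changes with Rolle's theorem, as Curry and Schoenberg \cite{CS66} did for B-splines. Call a moment map $H$ with isolated fixed points \emph{index-increasing} if $H(p)<H(q)$ implies $\ind p\le\ind q$. Cho \cite{Ch16} studied the Betti numbers under a hypothesis of this kind.

\begin{theorem}\label{ordered}
Let $M$ be a Hamiltonian $S^1$-manifold of dimension $2n\ge6$ with isolated fixed points and an index-increasing moment map $H$. Then $f^{1/(n-1)}$ is concave on $H(M)$. In particular, $f$ is log-concave.
\end{theorem}

\begin{proof}
By Theorem \ref{concave} we may assume that $n\ge4$. Normalize $H$ so that $H(M)=[0,L]$. By Theorem \ref{loc},
\[
f(t)=\sum_p\frac{(t-H(p))_+^{n-1}}{(n-1)!\,e_p}.
\]
This function is $C^2$ on $\R$, positive on $(0,L)$, and zero elsewhere. Put $\nu=\sum_p\delta_{H(p)}/e_p$. The sign of $e_p$ is $(-1)^{\ind(p)/2}$, so by hypothesis the masses of $\nu$ change sign at most $n$ times. There is only one fixed point of index $0$ and one of index $2n$. If the mass at $0$ or at $L$ is deleted, at most $n-1$ sign changes remain.

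For an affine function $\ell$, set
\[
f_\ell(t)=\ell(t)f'(t)-(n-1)\ell'f(t)=\sum_p\frac{\ell(H(p))\,(t-H(p))_+^{n-2}}{(n-2)!\,e_p}.
\]
It has compact support, and its distributional derivative of order $n-1$ is $\ell\nu$. By Rolle's theorem, each differentiation of a non-zero compactly supported piecewise polynomial function increases the number of sign changes by at least one. Hence, if $f_\ell\ne0$,
\begin{equation}\label{rolle}
\#\{\text{sign changes of }f_\ell\}\le\#\{\text{sign changes of }\ell\nu\}-(n-1).
\end{equation}

Apply this with $\ell(t)=-t$ and with $\ell(t)=L-t$. The corresponding functions are
\[
A=(n-1)f-tf',\qquad B=(n-1)f+(L-t)f'.
\]
Both have integral $n\int f>0$, and by \eqref{rolle} neither changes sign. So $A,B\ge0$. Since $(L-t)A+tB=(n-1)Lf$, the function $R=A/(A+B)$ is well defined on $(0,L)$, with values in $[0,1]$. Near $0$ the function $f$ is a multiple of $t^{n-1}$, so $R=0$ there. Similarly $R=1$ near $L$.

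For $0<r<1$ we have $rB-(1-r)A=f_\ell$ with $\ell(t)=r(L-t)+(1-r)t$. This $\ell$ is positive on $[0,L]$. By \eqref{rolle}, the function $R-r$ changes sign at most once. As this holds for every such $r$, the function $R$ is non-decreasing.

Finally, let $h=f^{1/(n-1)}$. Then $R=(h-th')/(2h+(L-2t)h')$, and differentiation gives
\[
R'=\frac{-L\,h\,h''}{\bigl(2h+(L-2t)h'\bigr)^2}.
\]
Therefore $h''\le0$ on $(0,L)$.
\end{proof}

\begin{corollary}
Let $M$ be an eight dimensional Hamiltonian $S^1$-manifold with isolated fixed points and $b_2(M)=1$. Then $f^{1/3}$ is concave on the moment interval.
\end{corollary}

\begin{proof}
There is exactly one fixed point of index two and exactly one of index six. Apply Theorem \ref{kirwan} to the class $(\omega,H-\min H)$. It shows that every fixed point on the second lowest critical level has index two. Likewise, every fixed point on the second highest critical level has index six. The remaining non-extremal fixed points have index four, so $H$ is index-increasing.
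\end{proof}

\begin{remark}
By Theorems \ref{concave} and \ref{ordered} and by \cite{Ch14}, a circle action with isolated fixed points that violates the log-concavity conjecture would have to act on a manifold of dimension at least eight. It could be neither semi-free nor index-increasing, and it could not extend to a Hamiltonian torus action of complexity two. We do not know whether such an action exists.
\end{remark}

\end{document}
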